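# Finite-dimensional locally compact geodesic Ptolemy spaces are CAT(0)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foertsch, Lytchak and Schroeder left open whether every proper geodesic space satisfying Ptolemy's inequality is CAT(0). We prove this for all spaces of finite topological dimension and for all geodesically complete spaces. We also prove the finite-dimensional analogue for CAT(−1).

## 1. Introduction

A metric space is *Ptolemy* if all quadruples satisfy
$$|xy|\,|zw|\le |xz|\,|yw|+|xw|\,|yz|.$$
Every CAT(0) space is Ptolemy. Foertsch, Lytchak and Schroeder [FLS] constructed geodesic Ptolemy spaces that are not CAT(0), but their examples are not locally compact. The resulting question is stated in [FS, §1.2] and as Question Q in [MS]:

> Are proper geodesic Ptolemy spaces CAT(0)?

**Previous results.** Proper geodesic Ptolemy spaces are uniquely geodesic [FLS] and strictly distance convex [FS]. To my knowledge, the strongest results giving the CAT(0) property concern:

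- normed spaces (Schoenberg [S]);
- complete Riemannian and Finsler manifolds (Kay [Ka]; Buckley, Falk and Wraith [BFW]);
- simplicial complexes with simplices of constant curvature and finitely many shapes (Buckley, McDougall and Wraith [BMW]);
- Busemann convex spaces [FLS];
- surfaces whose boundary consists of two parallel lines (Miao and Schroeder [MS]).

**New results.** We replace these geometric hypotheses by a topological one. Dimension always means covering dimension. Call a point *tame* if it has a compact neighbourhood of finite dimension.

**Theorem A.** *A locally compact geodesic Ptolemy space of finite dimension is CAT(0). More generally, a geodesic Ptolemy space is CAT(0) if every nonconstant geodesic contains a tame point.*

In particular, an arbitrary geodesic metric inducing the topology of a manifold, or of a locally finite polyhedron, is CAT(0) if and only if it is Ptolemy.

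A geodesic space is *geodesically complete* if every geodesic extends to a local geodesic defined on $\mathbb R$. For such spaces no dimension hypothesis is needed.

**Theorem B.** *A locally compact, geodesically complete Ptolemy space is CAT(0).*

The next statement uses the classical hyperbolic Ptolemy inequality (see [V]).

**Theorem C.** *Let $X$ be a locally compact geodesic space of finite dimension. If the quantities $\sinh(|xy|/2)$ satisfy Ptolemy's inequality, then $X$ is CAT(−1).*

We do not settle the question for arbitrary infinite-dimensional proper spaces. By Theorem A, a counterexample would have to be locally infinite-dimensional at every point of some geodesic segment.

**Method.** The starting point is the *growth estimate* of Berg and Nikolaev [BN, §6.4]. They apply their four-point inequality to one side of a triangle and a very short segment near the opposite vertex, and expand to first order. Once angles are known to exist, this gives triangle comparison.

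The same expansion of Ptolemy's inequality bounds the Lipschitz constant of a combination of two distance functions on a blow-up (§3). To use this bound, we construct a Euclidean flat in an iterated blow-up that contains the gradients of both functions (§6). Finite dimension makes blow-ups uniquely geodesic (§4) and makes the construction terminate. Relating topological dimension to flats in blow-ups is inspired by Kleiner [Kl].

## 2. Conventions

Geodesics are minimizing and have unit speed. A nonempty subset is *convex* if it contains every geodesic between its points. A function is *convex* or *affine* if it is so along every geodesic. A *flat* is an isometric copy of $\mathbb R^n$, $n\ge1$, and a *line* is a flat with $n=1$.

If $m$ lies on a geodesic from $a$ to $b$, Ptolemy's inequality gives $|pm||ab|\le|pa||mb|+|pb||ma|$. Thus distance functions, balls and Busemann functions in a geodesic Ptolemy space are convex. So is the set $\operatorname{Mid}(a,b)$ of midpoints of $a,b$, which is an intersection of two closed balls.

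A 1-Lipschitz function $f$ is *descending* if for every point $q$ and every $t>0$ there is $q'$ with $|qq'|=t$ and $f(q')=f(q)-t$.

A geodesic space is CAT(0) if and only if every nonconstant geodesic $\gamma:[0,L]\to X$ satisfies
$$|y\gamma(t)|^2\le\Big(1-\frac tL\Big)|y\gamma(0)|^2+\frac tL|y\gamma(L)|^2-t(L-t)\tag{1}$$
for all $y\in X$ and $t\in[0,L]$; see [BH, II.1.7].

Fix a nonprincipal ultrafilter $\omega$. A *limit* of spaces $Y_j$ means an ultralimit $\lim_\omega(\lambda_jY_j,o_j)$, with arbitrary base points and scaling factors $\lambda_j>0$. Uniformly Lipschitz functions $f_j$ have the limit
$$(q_j)\longmapsto\lim\nolimits_\omega\lambda_j\big(f_j(q_j)-f_j(o_j)\big).$$
Lipschitz bounds pass to limits, as do the geodesic, Ptolemy and descending properties. If a limit of geodesic spaces is uniquely geodesic, each of its geodesics is a limit of geodesics. In that case convex sets, convex functions and affine functions also pass to the limit. The *blow-up* of $X$ at $p$ is $X_p=\lim_\omega(jX,p)$.

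Besides Rademacher's theorem, we use two published results.

**(F1)** *A geodesic Ptolemy space whose affine functions separate points is CAT(0).* Indeed, Hitzelberger and Lytchak [HL, Theorem 1.1] show that a geodesic space whose affine functions separate points is isometric to a convex subset of a normed space. If it is Ptolemy, it is isometric to a convex subset of an inner product space, by Schoenberg's theorem; see [FLS, §2]. This combination is also used in [FLS, MS].

**(F2)** *Lebesgue's covering theorem.* If no member of a finite open cover of $[-1,1]^k$ meets two opposite faces, then some point lies in at least $k+1$ members.

## 3. The growth estimate

**Definition.** A line in a geodesic space $Y$ has the *cosine property* if the following holds for each unit speed parametrization $\ell$ of it. Whenever $u,v:Y\to\mathbb R$ are convex and 1-Lipschitz, $v$ is descending, $(u\circ\ell)'\equiv1$ and $(v\circ\ell)'\equiv\tau$ is constant, we have
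$$\operatorname{Lip}(\alpha u-\beta v)^2\ge\alpha^2+\beta^2-2\alpha\beta\tau\qquad\text{for all }\alpha,\beta\ge0.\tag{2}$$

**Lemma 1.** *Let $\gamma:[0,L]\to X$ be a geodesic in a geodesic Ptolemy space. Suppose that, for all $t$ in an open dense subset of $(0,L)$, the blow-up $X_{\gamma(t)}$ is uniquely geodesic and its line $s\mapsto(\gamma(t+s/j))_j$ has the cosine property. Then $\gamma$ satisfies (1).*

*Proof.* Fix $y$ and put $\varphi(t)=|y\gamma(t)|$, a convex function. By continuity, it suffices to consider those $t$ in the given set at which $\varphi$ is positive and differentiable. Put $p=\gamma(t)$, let $x$ be an endpoint of $\gamma$, and set $\alpha=|py|$, $\beta=|px|$.

Let $u,v$ be the limits on $X_p$ of the distance functions from $x,y$. They are convex, 1-Lipschitz and descending. Apply
$$|qx||q'y|-|q'x||qy|\le|xy||qq'|$$
to points $q,q'$ at distance $O(1/j)$ from $p$. Multiplying by $j$ and passing to the limit gives, for $q,q'\in X_p$,
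$$\alpha\big(u(q)-u(q')\big)-\beta\big(v(q)-v(q')\big)\le|xy||qq'|.$$
Hence $\operatorname{Lip}(\alpha u-\beta v)\le|xy|$.

Orient the line away from $x$. Then $u$ has slope $1$ on it. The slope of $v$ is $\varphi'(t)$ if $x=\gamma(0)$, and $-\varphi'(t)$ if $x=\gamma(L)$. So (2) gives
$$\begin{aligned}\varphi(0)^2&\ge\varphi(t)^2+t^2-2t\,\varphi(t)\varphi'(t),\\ \varphi(L)^2&\ge\varphi(t)^2+(L-t)^2+2(L-t)\varphi(t)\varphi'(t).\end{aligned}$$
Adding these with weights $1-t/L$ and $t/L$ gives (1). ∎

## 4. Blow-ups are uniquely geodesic

The next lemma is a quantitative form of the arguments in [FLS, §4] and [MS, §4].

**Lemma 2.** *In a geodesic Ptolemy space, let $|ab|=L>0$ and $|pa|=|pb|=R$. There are points $m_j$ with $|am_j|\to L/2$ and $|bm_j|=L/2$ such that*
$$|mm_j|\ge \frac{L^2}{4R}$$
*for every $j$ and every $m\in\operatorname{Mid}(a,b)$ with $|pm|=R$.*

*Proof.* Let $0<t<\min(R,L/2)$. Choose $a'$ on a geodesic from $a$ to $p$ with $|aa'|=t$. Choose $m'$ on a geodesic from $b$ to $a'$ with $|bm'|=L/2$. Then $L/2\le|am'|\le L/2+2t$.

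For $m$ as in the statement, put $e=|a'm|-|a'm'|$. The inequality $|pm||a'b|\le|pa'||mb|+|pb||a'm|$ reads
$$R\big(|a'm'|+L/2\big)\le(R-t)L/2+R|a'm|,$$
so $e\ge tL/(2R)$. On the other hand,
$$\tfrac L2|a'm|\le|am'||a'm|\le|am||a'm'|+|aa'||mm'|,$$
so $Le/2\le t|mm'|$. Thus $|mm'|\ge L^2/(4R)$. Now take a sequence $t\to0$. ∎

This recovers the theorem of [FLS] that a *compact* geodesic Ptolemy space is uniquely geodesic. Indeed, suppose $a\ne b$ lie in $\operatorname{Mid}(p,p')$. An accumulation point of $(m_j)$ would lie in $\operatorname{Mid}(a,b)\subset\operatorname{Mid}(p,p')$, contradicting the lemma. Blow-ups need not be locally compact, so they require another argument.

A *$k$-cube* in $Y$ is a continuous map $[-1,1]^k\to Y$ under which any two opposite faces have disjoint images. The *rank* of $Y$ is the supremum of such $k$. Flats in $Y$ have dimension at most the rank of $Y$. For compact $B$, pulling back fine open covers and applying (F2) shows that $\operatorname{rank}B\le\dim B$.

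A class of metric spaces is *admissible* if its members are uniquely geodesic and Ptolemy, and it is closed under isometries, convex subsets and limits. Its rank is the supremum of the ranks of its members.

Given a metric space $B$, let $\mathcal C(B)$ be the class of geodesic Ptolemy spaces $Y$ with the following property. For every $\varepsilon>0$, every finite subset of $Y$ admits a map into some rescaling $\lambda B$ that changes distances by at most $\varepsilon$.

**Proposition 3.** *Let $B$ be compact and uniquely geodesic, with convex balls and $\dim B\le N<\infty$. Then $\mathcal C(B)$ is admissible and has rank at most $N$.*

*Proof.* The closure properties follow from the definition. By the Arzelà–Ascoli theorem, geodesics in $B$ depend continuously on their endpoints.

*The rank bound.* Let $\Phi$ be a $k$-cube in $Y\in\mathcal C(B)$. Choose $\varepsilon>0$ so that the images of opposite faces are at least $10\varepsilon$ apart. Triangulate the cube so that every simplex has image of diameter at most $\varepsilon$. Transfer the images of the vertices to some $\lambda B$ with error at most $\varepsilon$.

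Order the vertices, and extend the resulting map over each simplex by coning geodesically from its last vertex. The extension is continuous. Since balls are convex, it sends each simplex into the closed $2\varepsilon$-ball about the image of any of its vertices. Opposite faces therefore still have disjoint images, so $k\le N$.

*Unique geodesics.* Suppose that in some member of $\mathcal C(B)$ a pair $a_1,b_1$ has distinct midpoints $a_2,b_2$. Any midpoint $m$ of $a_2,b_2$ lies in $\operatorname{Mid}(a_1,b_1)$. Apply Lemma 2 to $a_2,b_2$ with $p=a_1$. In the ultrapower, which also belongs to $\mathcal C(B)$, the points $a_3=m$ and $b_3=(m_j)$ are distinct midpoints of $a_2,b_2$.

Put $k=N+1$. Repeating this construction gives a member of $\mathcal C(B)$ containing points $a_i\ne b_i$ $(1\le i\le k)$ and a point $o$ such that
$$o\in\operatorname{Mid}(a_i,b_i),\qquad a_l,b_l\in\operatorname{Mid}(a_i,b_i)\quad\text{for }l>i.$$
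Set $L_i=|a_ib_i|$. Choose $\delta>0$ so that $\delta_i:=2^i\delta\le L_i/2$ for all $i$. Transfer these points to some $\lambda B$ with error at most $\varepsilon$, keeping their names.

For $s\in[-1,1]^k$, define $z_{k+1}=o,\ z_k,\dots,z_1$ in $\lambda B$ successively. To obtain $z_i$, move from $z_{i+1}$ along the geodesic to $a_i$ if $s_i\le0$, or to $b_i$ if $s_i\ge0$, through the fraction $2\delta_i|s_i|/L_i$ of its length. The map $\Phi(s)=z_1$ is continuous.

By convexity of balls, $z_{i+1}$ is within $L_i/2+\varepsilon$ of both $a_i$ and $b_i$. Both distances therefore equal $L_i/2+O(\varepsilon)$. It follows that, uniformly in $s$,
$$|z_iz_{i+1}|=\delta_i|s_i|+O(\varepsilon),\qquad |a_iz_i|=L_i/2+\delta_is_i+O(\varepsilon).$$
The remaining moves have total length at most $\sum_{l<i}\delta_l+O(k\varepsilon)=\delta_i-2\delta+O(k\varepsilon)$. Hence, on the face $s_i=\pm1$,
$$\pm\big(|a_i\Phi(s)|-L_i/2\big)\ge2\delta-O(k\varepsilon).$$
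For small $\varepsilon$, the map $\Phi$ is an $(N+1)$-cube in $\lambda B$, a contradiction. So midpoints, and hence geodesics, are unique. ∎

## 5. Fibrations

Throughout §§5–6, $\mathcal C$ is an admissible class.

A *fibration* in $\mathcal C$ is a pair $(Z,F)$, where $Z\in\mathcal C$ and $F:Z\to\mathbb R$ is affine and 1-Lipschitz, with both $F$ and $-F$ descending. Its *fibres* are the level sets of $F$, which are convex. Limits of fibrations are fibrations.

**Lemma 4.** *Let $(Z,F)$ be a fibration.*

*(a) For $z\in Z$ and $t\in\mathbb R$, there is a unique point $z_t$ with $|zz_t|=|t|$ and $F(z_t)=F(z)+t$. Each curve $t\mapsto z_t$ is a line, called a flow line, and $(z_s)_t=z_{s+t}$.*

*(b) The flow $(z,t)\mapsto z_t$ is continuous, and $|z_tw_t|=o(|t|)$ as $|t|\to\infty$ for all $z,w\in Z$.*

*(c) A convex Lipschitz function that is affine with slope $\sigma$ on one flow line is affine with slope $\sigma$ on every flow line.*

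*(d) If $Z$ has rank at most $N$, each fibre has rank at most $N-1$.*

*Proof.* (a) Existence is part of the definition. Suppose $a\ne b$ are two candidates for $z_t$, with midpoint $m$. Then $F(m)=F(z)+t$, so $|zm|\ge|t|$. Convexity gives $|zm|=|t|$. By Lemma 2, the pair $a,b$ has two midpoints in the ultrapower of $Z$, contrary to admissibility.

For $0<s<t$, the point at distance $s$ from $z$ on the geodesic to $z_t$ is $z_s$. The same holds for negative times. For $s<0<t$, the Lipschitz bound on $F$ and the triangle inequality give $|z_sz_t|=t-s$. So the curve is a line, and the flow law follows from uniqueness.

(b) We claim that, for $t_j\ne0$,
$$|z^jw^j|/|t_j|\to0\quad\Longrightarrow\quad|z^j_{t_j}w^j_{t_j}|/|t_j|\to0.$$
Otherwise, pass to a subsequence on which the second ratio is bounded away from zero and $t_j$ has constant sign. The limit fibration of $(|t_j|^{-1}Z,z^j)$ then violates the uniqueness in (a). Both assertions follow from the claim, since the flow is 1-Lipschitz in $t$.

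(c) By (b), the restriction to any flow line is a convex function of the form $\sigma t+o(|t|)$ as $t\to\pm\infty$. It is therefore affine with slope $\sigma$.

(d) If $\Phi$ is a $k$-cube in a fibre, then $(s,t)\mapsto\Phi(s)_{\varepsilon t}$ is a $(k+1)$-cube for small $\varepsilon>0$. The two new faces are separated by $F$. ∎

The next proof applies Ptolemy's inequality to a rectangle, as in [MS, §3].

**Lemma 5.** *Let $(Z,F)$ be a fibration. Suppose every geodesic contained in a fibre satisfies (1) for all $y\in Z$. Then, for each fibre $W$, the map $(t,a)\mapsto a_t$ is an isometry from the Euclidean product $\mathbb R\times W$ onto $Z$.*

*Proof.* Let $a\ne b$ lie in one fibre. Every point of the geodesic from $a$ to $b$ has distance at least $|s|=|a_sa|$ from $a_s$. Apply (1) with $y=a_s$, subtract $s^2$, divide by $t$, and let $t\to0$. This gives
$$|a_sb|^2\ge s^2+|ab|^2.$$
Likewise $|ab_s|^2\ge s^2+|ab|^2$. By Ptolemy's inequality,
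$$s^2+|ab|^2\le|a_sb||ab_s|\le s^2+|ab||a_sb_s|.$$
Thus $|ab|\le|a_sb_s|$. Flowing back gives the reverse inequality, so equality holds throughout. Hence $|a_sb_s|=|ab|$ and $|a_sb|^2=s^2+|ab|^2$. These identities hold in every fibre, and the flow law completes the proof. ∎

## 6. Enlarging flats

Let $E$ be a flat in $Y\in\mathcal C$. Identify it with $\mathbb R^n$, with orthonormal basis $e_1,\dots,e_n$. For a unit vector $e\in E$, consider the Busemann function
$$f_e(q)=\lim_{T\to\infty}\big(d(q,-Te)-T\big).$$
It is convex and 1-Lipschitz, and it equals $\langle\cdot,e\rangle$ on $E$. Moving from $q$ towards $-Te$ shows that its infimum on the sphere of radius $t$ about $q$ is $f_e(q)-t$. Consequently, its limit in any limit of copies of $Y$ is descending.

Put
$$f_i^\pm=f_{\pm e_i},\qquad g_i=f_i^++f_i^-,\qquad G=g_1+\dots+g_n.$$
Each $g_i$ is convex, nonnegative and zero on $E$.

**Lemma 6.** *Suppose $v:Y\to\mathbb R$ is convex, 1-Lipschitz and descending, and $v|_E$ is affine with gradient of norm $\sigma<1$. Then there is no $\kappa>0$ such that $G\ge\kappa\operatorname{dist}(\cdot,E)$ on $Y$.*

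*Proof.* Suppose there is such a $\kappa$. Choose a unit vector $e$ with $\nabla(v|_E)=-\sigma e$, and set $w=v-v(0)+\sigma f_e$. This function is convex, 2-Lipschitz and zero on $E$. Fix $\varepsilon>0$ and define
$$C_0=\{w\le\sigma-1,\ G\le2n\},\qquad C_i=C_{i-1}\cap\{g_i\le\varepsilon\}\quad(1\le i\le n).$$
Every $q\in C_0$ satisfies
$$(1-\sigma)/2\le\operatorname{dist}(q,E)\le2n/\kappa.\tag{3}$$

We show by induction that $E$ lies in a bounded neighbourhood of $C_i$. In particular, each $C_i$ is nonempty and convex.

For $i=0$ and $x\in E$, choose $q$ with $|xq|=1$ and $v(q)=v(x)-1$. Then $q\in C_0$.

Now suppose $E$ lies in the open $D$-neighbourhood of $C_{i-1}$, where $D\ge2n/\kappa$. Fix $x\in E$ and $T>D$. Put $y_\pm=x\pm Te_i$, and choose $q_\pm\in C_{i-1}$ within $D$ of $y_\pm$. Let $m\in C_{i-1}$ be the midpoint of $q_+,q_-$.

By convexity, $f_l^\pm(m)\le f_l^\pm(x)+D$ for all $l$. By (3), some $x'\in E$ is within $D$ of $m$. Thus $|\langle x'-x,e_l\rangle|\le2D$ for all $l$, and
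$$|mx|\le D':=(1+2\sqrt n)D.$$

Ptolemy's inequality gives $|y_\pm m||q_\pm x|\le T|q_\pm m|+DD'$. Since $\big||q_\pm x|-T\big|\le D$ and $\big||q_\pm m|-|q_\pm x|\big|\le D'$, we obtain
$$|y_\pm m|-T\le\frac{T(|q_\pm m|-|q_\pm x|)+DD'}{|q_\pm x|}\le|q_\pm m|-|q_\pm x|+\frac{2DD'}{T-D}.$$
Add these two inequalities and use $|q_+m|+|q_-m|=|q_+q_-|\le|q_+x|+|q_-x|$. As $f_i^\pm(m)\le f_i^\pm(y_\mp)+|y_\mp m|$, this yields
$$g_i(m)\le|y_+m|+|y_-m|-2T\le\frac{4DD'}{T-D}.$$
So $m\in C_i$ for large $T$. Since $|mx|\le D'$, the induction is complete.

By (3), any $q\in C_n$ satisfies $\kappa(1-\sigma)/2\le G(q)\le n\varepsilon$. This is impossible for small $\varepsilon$. ∎

The next proposition will be applied twice, once for each choice of $\mathcal P$.

**Proposition 7.** *Suppose $\mathcal C$ has finite rank. Let $\mathcal P$ be either the class of all fibrations in $\mathcal C$, or the class of all pairs $(Y,0)$ with $Y\in\mathcal C$. Assume:*

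> $(*)$ *If $(Y,F)\in\mathcal P$ and $S\subset Y$ is a convex set on which $F$ is constant, and if $S$ itself carries some fibration, then $S$ is CAT(0).*

*Then, for every $(Y,F)\in\mathcal P$, every line on which $F$ is constant has the cosine property.*

*Proof.* Fix data as in (2), and let $c=\operatorname{Lip}(\alpha u-\beta v)$. The numbers $\alpha,\beta,\tau,c$ stay fixed. A *configuration* consists of:

- a pair $(Y,F)\in\mathcal P$;
- convex 1-Lipschitz functions $u,v$ on $Y$, with $v$ descending and $\operatorname{Lip}(\alpha u-\beta v)\le c$;
- a flat $E\subset Y$ on which $u,v$ are affine;
- a unit vector $e_1$ of $E$ along which $u,v,F$ have derivatives $1,\tau,0$, respectively.

The given line provides a configuration. Write $n=\dim E$ and $k=\dim\ker d(F|_E)$, so that $1\le k\le n\le k+1$. Since $n$ is at most the rank of $\mathcal C$, we can choose a configuration maximizing $n+k$.

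On $E$ we have $\nabla u=e_1$, because $u$ is 1-Lipschitz. If $|\nabla v|=1$ on $E$, then
$$c^2\ge|\alpha e_1-\beta\nabla v|^2=\alpha^2+\beta^2-2\alpha\beta\tau,$$
which is (2). We assume $|\nabla v|<1$ and contradict maximality.

*Step 1: a zero of $G$ outside $E$.* Extend $e_1$ to an orthonormal basis in which $e_1,\dots,e_k$ span $\ker d(F|_E)$. By Lemma 6 there are points $q_j\notin E$ with $G(q_j)/\operatorname{dist}(q_j,E)\to0$. Take the limit with scaling factors $1/\operatorname{dist}(q_j,E)$, based at points of $E$ nearest to $q_j$. This is a configuration with the same $n$ and $k$.

Keep the same names for the limit objects, including $f_i^\pm$ and $g_i$. The functions $f_i^\pm$ are convex, 1-Lipschitz and descending. They equal $\pm\langle\cdot,e_i\rangle$ on $E$, and $g_i\ge0$. The convex set
$$P=\{g_1=\dots=g_n=0\}$$
now contains $E$ and a point $q\notin E$.

*Step 2: flows on $P$.* On the convex set $P_i=\{g_i=0\}$, the function $\pi_i=f_i^+=-f_i^-$ is affine. If a move of length $t$ from a point of $P_i$ decreases one of $f_i^\pm$ by $t$, it does not increase $g_i$, so it ends in $P_i$. Hence $(P_i,\pi_i)$ is a fibration. Call its flow the *$i$-th flow*.

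The lines of $E$ in direction $e_i$ are among its flow lines. By Lemma 4(c), each of $u,v,F,f_l^\pm$ is affine on all its flow lines, with the same slope as on those lines of $E$. Therefore:

- the $i$-th flow preserves $P$, and on $P$ it preserves every $\pi_l$ with $l\ne i$;
- for $i\le k$, it also preserves $F$;
- along the first flow, $u$ and $v$ have slopes $1$ and $\tau$.

Let $\pi=(\pi_1,\dots,\pi_n):P\to\mathbb R^n$.

*Step 3: a CAT(0) subset.* There are two cases.

**Case I: $(\pi,F)$ is injective on $P$.** Then $S=P$ is CAT(0) by (F1). Put $r=n$ and $a=q$. Let $b\in E$ be the point with $\pi(b)=\pi(q)$.

**Case II: there are distinct $a,b\in P$ with $\pi(a)=\pi(b)$ and $F(a)=F(b)$.** Put $r=k$ and $S=P\cap\{F=F(a)\}$. This convex set is invariant under the first $k$ flows. In particular, $(S,\pi_1)$ is a fibration. By $(*)$, $S$ is CAT(0).

In both cases, $S$ is a convex CAT(0) subset invariant under the first $r$ flows. It contains points $a\ne b$ with $\pi(a)=\pi(b)$.

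*Step 4: a better configuration.* Apply Lemma 5 to $(S,\pi_1)$, then to $\pi_2$ on the fibre through $a$, and so on. This gives
$$S\cong\mathbb R^r\times S',\qquad S'=\{z\in S:\pi_i(z)=\pi_i(a)\text{ for }i\le r\}.$$
The $i$-th coordinate lines increase $\pi_i$ at unit rate, so they are lines of the $i$-th flow. Since $a,b\in S'$, the space $Y$ contains the Euclidean slab $\mathbb R^r\times[a,b]$.

By Rademacher's theorem, the restrictions of $u,v$ to the slab are both differentiable at some interior point. Blow up $Y$ there. The slab becomes a flat of dimension $r+1$ on which $u,v,F$ are affine. Their derivatives in the first coordinate direction are $1,\tau,0$. We have obtained a new configuration, with parameters $n',k'$.

In Case I, $n'=n+1$ and $k'\ge k$. In Case II, $F$ is constant on the slab, so $n'=k'=k+1$, while $n+k\le2k+1$. In either case $n'+k'>n+k$, contradicting maximality. ∎

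## 7. Proofs of the theorems

**Theorem 8.** *Let $\mathcal C$ be an admissible class of finite rank. Then every line in a member of $\mathcal C$ has the cosine property, and every member of $\mathcal C$ is CAT(0).*

*Proof.* We induct on an upper bound $N$ for the rank. If $N=0$, all members are points.

Let $N\ge1$. Let $\mathcal C'$ consist of the spaces isometric to convex subsets of fibres of fibrations in $\mathcal C$. A limit of such subsets is a convex subset of a fibre of the limit fibration, so $\mathcal C'$ is admissible. By Lemma 4(d), its rank is at most $N-1$. By induction, its members are CAT(0).

Thus $(*)$ holds when $\mathcal P$ is the class of fibrations. Let $\gamma$ be a geodesic in a fibre of a fibration $(Z,F)$. Blowing up at an interior point of $\gamma$ produces a line in a fibre of a fibration. This line has the cosine property by Proposition 7. By Lemma 1, $\gamma$ satisfies (1) for all $y\in Z$. Lemma 5 now shows that $Z$ is the product of $\mathbb R$ and a CAT(0) fibre.

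Hence every member of $\mathcal C$ that carries a fibration is CAT(0). This is $(*)$ for the class of pairs $(Y,0)$. A second application of Proposition 7 gives the cosine property for all lines. Lemma 1 then gives (1) for all geodesics. ∎

**Proof of Theorem A.** Let $p$ be a tame point of $X$. A small closed ball $B$ about $p$ is compact, convex and finite-dimensional. It is uniquely geodesic by the remark after Lemma 2. The blow-up $X_p$ belongs to $\mathcal C(B)$. By Proposition 3 and Theorem 8, $X_p$ is uniquely geodesic and all its lines have the cosine property.

The set of tame points is open. It meets every nonconstant subsegment of a geodesic, so it is dense in that geodesic. Lemma 1 shows that every geodesic satisfies (1). ∎

**Proof of Theorem B.** Local geodesics are geodesics. Indeed, the distance from the initial point is locally convex, 1-Lipschitz and has initial slope $1$. So every geodesic extends to a line.

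Fix $p$, and choose $R>0$ with $\overline B(p,3R)$ compact. Let $y_1,\dots,y_M$ be an $R$-net in the sphere of radius $3R$ about $p$. Given distinct $q,q'\in\overline B(p,R)$, extend the geodesic from $q$ through $q'$ to a point $y$ of that sphere. Choose $i$ with $|yy_i|\le R$. Ptolemy's inequality gives
$$\big(|qq'|+|q'y|\big)|q'y_i|\le|q'y||qy_i|+|qq'||yy_i|.$$
If $|qy_i|=|q'y_i|$, this implies $2R\le|q'y_i|\le|yy_i|\le R$, which is absurd.

Thus $q\mapsto(|qy_i|)_{i=1}^M$ embeds the compact ball $\overline B(p,R)$ in $\mathbb R^M$. Every point is tame, and Theorem A applies. ∎

**Proof of Theorem C.** If $m$ is a midpoint of $a\ne b$, the hypothesis gives
$$\sinh\frac{|pm|}2\le\sinh\frac{|pa|+|pb|}4\cdot\frac{\cosh\big((|pa|-|pb|)/4\big)}{\cosh(|ab|/4)}.$$
Hence distance functions are convex, and $|pm|<|pa|$ whenever $|pa|=|pb|$. It follows that midpoints, and therefore geodesics, are unique.

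Every blow-up $X_p$ is geodesic and satisfies the ordinary Ptolemy inequality. So it belongs to $\mathcal C(B)$ for a small compact ball $B$ about $p$. By Proposition 3 and Theorem 8, it is uniquely geodesic and its lines have the cosine property.

Take $\gamma,p,x,y,u,v$ as in the proof of Lemma 1. Expanding the hyperbolic Ptolemy inequality to first order gives
$$\operatorname{Lip}(\alpha u-\beta v)\le\sinh\frac{|xy|}2,$$
where now
$$\alpha=\sinh\frac{|py|}2\cosh\frac{|px|}2,\qquad\beta=\sinh\frac{|px|}2\cosh\frac{|py|}2.$$
With these values, (2) yields
$$\cosh|xy|\ge\cosh|px|\cosh|py|-\tau\sinh|px|\sinh|py|.$$
The two endpoints $x$ of $\gamma$ give opposite values of $\tau$. Eliminating $\tau$, we obtain
$$\sinh L\,\cosh|y\gamma(t)|\le\sinh(L-t)\cosh|y\gamma(0)|+\sinh t\,\cosh|y\gamma(L)|.$$
This holds for a dense set of $t$, and hence for all $t$. Equality holds in the hyperbolic plane, so this is the vertex-to-side comparison characterizing CAT(−1) [BH, II.1.7]. ∎

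## References

[BN] I. D. Berg, I. G. Nikolaev, *A K-quadrilateral cosine characterization of Aleksandrov spaces of curvature bounded above*, arXiv:1512.01736.

[BH] M. R. Bridson, A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.

[BFW] S. M. Buckley, K. Falk, D. J. Wraith, *Ptolemaic spaces and CAT(0)*, Glasgow Math. J. 51 (2009), 301–314.

[BMW] S. M. Buckley, J. McDougall, D. J. Wraith, *On Ptolemaic metric simplicial complexes*, Math. Proc. Cambridge Philos. Soc. 149 (2010); arXiv:0906.1916.

[FLS] T. Foertsch, A. Lytchak, V. Schroeder, *Nonpositive curvature and the Ptolemy inequality*, Int. Math. Res. Not. (2007), rnm100; arXiv:0705.1042.

[FS] T. Foertsch, V. Schroeder, *Group actions on geodesic Ptolemy spaces*, arXiv:0812.0672.

[HL] P. Hitzelberger, A. Lytchak, *Spaces with many affine functions*, Proc. Amer. Math. Soc. 135 (2007); arXiv:math/0511583.

[Ka] D. C. Kay, *Ptolemaic metric spaces and the characterization of geodesics by vanishing metric curvature*, Ph.D. thesis, Michigan State University, 1963.

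[Kl] B. Kleiner, *The local structure of length spaces with curvature bounded above*, Math. Z. 231 (1999), 409–456.

[MS] R. Miao, V. Schroeder, *A flat strip theorem for ptolemaic spaces*, Math. Z. 274 (2013), 461–470; arXiv:1205.0873.

[S] I. J. Schoenberg, *A remark on M. M. Day's characterization of inner-product spaces and a conjecture of L. M. Blumenthal*, Proc. Amer. Math. Soc. 3 (1952), 961–964.

[V] J. E. Valentine, *An analogue of Ptolemy's theorem and its converse in hyperbolic geometry*, Pacific J. Math. 34 (1970), no. 3.
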